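# Cutting out a Segre class without residual intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aluffi proved that the Segre class of a closed subscheme $Z$ of a pure $n$-dimensional scheme is cut out by $n+1$ general members of any linear system defining $Z$, and that fewer members give its higher-dimensional terms. We give a short proof of the full theorem from the definition of the Segre class. It uses a dimension count, the projection formula, and restriction of cycles to an open set. The method also gives a short proof of Aluffi's Segre–Bertini theorem, valid in every characteristic.

## 1. Introduction

Schemes are separated and of finite type over an algebraically closed field of any characteristic. We write $|Z|$ for the support of $Z$ and put $\dim\emptyset=-\infty$. The Segre class of $Z$ in $Y$ is $s(Z,Y)\in A_*(Z)$, and $s(Z,Y)_k$ is its $k$-dimensional part. Closed subschemes with the same support have the same Chow groups.

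A *linear system cutting out $Z$* is a finite-dimensional space $L$ of sections of a line bundle $\mathcal A$ on $Y$ that, in local trivializations, generate the ideal of $Z$. Members $X_i=\{s_i=0\}$, $1\le i\le m$, are *general* if $(s_1,\dots,s_m)$ lies in a suitable dense open subset of $L^m$.

**Theorem 1.** *Let $Y$ have pure dimension $n$, and let $Z\subseteq Y$ be a closed subscheme. Let $X_1,\dots,X_m$ be general members of a linear system cutting out $Z$, and put*
$$W=X_1\cap\dots\cap X_m,\qquad c=n-m.$$
*There is a closed set $S\subseteq Y$ with $\dim S\le c$ and $\dim(S\cap Z)<c$ such that, for $U=Y\smallsetminus S$:*

*(i) $|W\cap U|=|Z\cap U|$ and $s(W\cap U,U)=s(Z\cap U,U)$;*

*(ii) for $k>c$, the inclusion induces an isomorphism $A_k(Z)\to A_k(W)$ taking $s(Z,Y)_k$ to $s(W,Y)_k$.*

This contains all three parts of Aluffi's main theorem [A1, Theorem 1.1].

- Part (a) is the case $m=n+1$. Then $S=\emptyset$, so $|W|=|Z|$ and $s(W,Y)=s(Z,Y)$.
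- Part (b) is the case $m=n$. Then $S\cap Z=\emptyset$, so the same equalities hold in the neighborhood $U$ of $Z$.
- Part (b′) is the case $c\ge0$. There the equality of classes in (i) is stated for the term of dimension $c$.

### Previous proofs

The theorem extends Samuel's result on computing multiplicities by parameter ideals [ZS, Ch. VIII, Theorem 22]. As noted in [A1], versions of (b), after push-forward to a projective space or a toric variety, are implicit in [EJP] and [MQ].

The only proof of the full theorem that I know in the literature is Aluffi's. He first reduces to the case where $Y$ is a variety [F, Lemma 4.2]. He then proves an auxiliary theorem on compatible sections of two vector bundles [A1, Theorem 2.1]. For this he embeds the blow-up $\pi:B\to Y$ along $Z$ in a projective bundle, and computes the scheme $R$ residual to the exceptional divisor $E$ in $\pi^{-1}(W)$. He concludes with birational invariance of Segre classes [F, Proposition 4.2(a)] and the residual intersection formula [F, Proposition 9.2],
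$$s(\pi^{-1}W,B)_k=s(E,B)_k+\sum_{j=0}^{n-k}\binom{n-k}{j}(-E)^j\cdot s(R,B)_{k+j}.$$

There is a second route to (a) and (b). The ideal of $W$ is then a reduction of the ideal of $Z$ near $Z$ [A1, Remark 2.5 and §3], and Segre classes depend only on integral closures ([A2, §2.2]; see also [C], which proves a converse).

### What is new

Our proof keeps the blow-up and the dimension count, which appear in [F, §4.4], [EJP] and [A1]. The simplification is to **delete $S$ before computing any Segre class**, even when $S$ meets $Z$. Aluffi's Remark 2.5 makes this deletion for $c=0$, where $S$ misses $Z$. For every $c$, the deletion removes the residual scheme entirely, and it loses no information in dimensions above $c$.

As a result, the residual formula, the auxiliary vector bundle theorem, the projective bundle and the reduction to varieties are all unnecessary. Birational invariance is replaced by one application of the projection formula. That application (Lemma 2) is the familiar one from [A2, §2.2], with a hypothesis that we check directly, so no theory of reductions or integral closure is needed. One argument covers (a), (b) and (b′), including reducible and nonreduced $Y$.

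Section 2 recalls the definition and the three basic facts we use, and Section 3 is the proof. Section 4 recovers the other two theorems of [A1] and removes the characteristic zero hypothesis from the Segre–Bertini theorem.

## 2. The definition and three basic facts

Let $\pi:B\to Y$ be the blow-up along $Z$, with exceptional divisor $E=\pi^{-1}(Z)$. Since $E$ is an effective Cartier divisor, $B\smallsetminus E\cong Y\smallsetminus Z$ is dense in $B$. Thus $B$ has pure dimension $n$ or is empty, and $\dim E\le n-1$. Let $[Y]_Z$ be the part of the fundamental cycle $[Y]$ supported on $|Z|$. The Segre class is
$$s(Z,Y)=[Y]_Z+\sum_{j\ge1}(-1)^{j-1}\pi_*\bigl(E^j\cdot[B]\bigr)\ \in A_*(Z),\tag{1}$$
where $E^j\cdot[B]$ is taken in $A_*(E)$.

This is Fulton's definition $q_*\sum_{j\ge0}c_1(\mathcal O(1))^j\cap[\mathbb P(C\oplus1)]$ written out term by term [F, §4.2]. Here $C$ is the normal cone of $Z$ and $q$ is the projection to $Z$. The divisor at infinity of $\mathbb P(C\oplus 1)$ is $\mathbb P(C)=E$, and $\mathcal O(1)$ restricts on it to $\mathcal O(-E)$. This gives the terms $j\ge1$. The term $j=0$ is $[Y]_Z$, because an Artinian local ring and its associated graded ring have the same length.

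Blow-ups, push-forwards and intersections with divisors commute with restriction to open sets. Hence so does (1).

We use the following facts.

**Projection formula** [F, Proposition 2.3(c)]. Let $f:B\to B'$ be proper, and suppose that $E'\subset B'$ and $E=f^{-1}(E')$ are effective Cartier divisors. Then $f_*(E^j\cdot\alpha)=E'^{\,j}\cdot f_*\alpha$ in $A_*(E')$ for every cycle $\alpha$ on $B$ and every $j\ge1$.

**Restriction** [F, Proposition 1.8]. For $N$ closed in a scheme $V$, the sequence
$$A_k(N)\to A_k(V)\to A_k(V\smallsetminus N)\to0$$
is exact. In particular, restriction is an isomorphism for $k>\dim N$.

**Dimension count.** Let $V$ be a scheme, $P$ a variety, and $\Sigma\subseteq V\times P$ a closed set whose fibers over the closed points of $V$ have codimension at least $m$ in $P$. Then the fiber of $\Sigma$ over a general point of $P$ has dimension at most $\dim V-m$. This follows from the theorem on dimensions of fibers, since $\dim\Sigma\le\dim V+\dim P-m$.

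## 3. The proof

**Lemma 2.** *Let $W\supseteq Z$ be a closed subscheme of $Y$ with $\pi^{-1}(W)=E$ as schemes. Then $|W|=|Z|$ and $s(W,Y)=s(Z,Y)$.*

*Proof.* Since $\pi$ is an isomorphism over $Y\smallsetminus Z$, we have $|W|=|Z|$, and hence $[Y]_W=[Y]_Z$.

Let $B'$ be the blow-up of $Y$ along $W$, with exceptional divisor $E'$. Since $\pi^{-1}(W)$ is a Cartier divisor, the universal property gives a $Y$-morphism $f:B\to B'$. It is proper, and $f^{-1}(E')=E$. It identifies the dense open sets $B\smallsetminus E$ and $B'\smallsetminus E'$, both being copies of $Y\smallsetminus Z$. So $f_*[B]=[B']$, and the projection formula gives
$$f_*(E^j\cdot[B])=E'^{\,j}\cdot[B']\qquad(j\ge1).$$
Thus the expressions (1) for $Z$ and $W$ agree term by term. ∎

*Proof of Theorem 1.* **Choose $S$.** Let $e$ be the section of $\mathcal O(E)$ defining $E$. Each $s\in L$ pulls back to $\pi^*s=e\,\hat s$ for a unique section $\hat s$ of $\pi^*\mathcal A\otimes\mathcal O(-E)$. The $\pi^*s$ generate the ideal of $E$, so the $\hat s$ have no common zero. At any given point of $B$, the equations
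$$\hat s_1=\dots=\hat s_m=0$$
therefore impose $m$ independent linear conditions on $(s_1,\dots,s_m)\in L^m$. Let $T\subseteq B$ be their zero set for a general tuple. The dimension count, applied to $B$ and to $E$, gives
$$\dim T\le c,\qquad \dim(T\cap E)<c.\tag{2}$$
Put $S=\pi(T)$, which is closed because $\pi$ is proper. Since $S\cap Z=\pi(T\cap E)$, it satisfies both dimension bounds.

**Compare on $U$.** The blow-up of $U$ along $Z\cap U$ is $\pi^{-1}(U)$. At each of its points some $\hat s_i$ is nonzero, so the ideal of $\pi^{-1}(W)$ there is
$$(e\hat s_1,\dots,e\hat s_m)=(e).$$
Lemma 2, applied to $U$, gives (i).

**Return to $Y$.** Let $k>c$. Since $\dim S\le c$, both restriction maps
$$A_k(Z)\longrightarrow A_k(Z\cap U)=A_k(W\cap U)\longleftarrow A_k(W)$$
are isomorphisms. They are compatible with the inclusion $Z\subseteq W$, and by (i) they send $s(Z,Y)_k$ and $s(W,Y)_k$ to the same class. This gives (ii). ∎

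## 4. The other two theorems of [A1]

### Compatible sections of vector bundles

The setting of [A1, Theorem 2.1] is a surjection of vector bundles $p:\mathcal E\to\mathcal F$ on $Y$ with kernel $\mathcal K$, and a section $s$ of $\mathcal E$. Let $Z$ and $W$ be the zero schemes of $s$ and $p(s)$. Write $\pi^*s=e\,\hat s$. The nowhere vanishing section $\hat s$ defines the embedding $B\subseteq\mathbb P(\mathcal E)$, and $T=B\cap\mathbb P(\mathcal K)$ is the zero set of $p(\hat s)$.

Aluffi assumes that $\dim T=c$ and that no component of $T$ lies in $E$. This implies (2). Away from $T$, the components of $\pi^*p(s)=e\,p(\hat s)$ generate the ideal $(e)$. The proof above therefore applies from (2) onward. It gives the conclusions of Theorem 1 for this $Z$ and $W$, and these contain the conclusions of [A1, Theorem 2.1].

### Segre–Bertini in every characteristic

Let $X$ be a hypersurface in a nonsingular variety, with local equation $F$. Its singularity subscheme $\operatorname{Sing}X$ is defined by $F$ and the partial derivatives of $F$.

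The next result is [A1, Theorem 1.3] in characteristic zero, where it also follows from Teissier's idealistic Bertini theorem [T, §2.8]. Like Aluffi, we count dimensions on the blow-up. We do so directly, without bundles of principal parts.

**Theorem 3.** *Let $Y\subseteq\mathbb P^r$ be a nonsingular variety in any characteristic, and let $X\subset Y$ be a hypersurface. For a general hyperplane $H$ and every pure-dimensional subscheme $V\subseteq H\cap Y$,*
$$s\bigl(\operatorname{Sing}(H\cap X)\cap V,\,V\bigr)=s\bigl(\operatorname{Sing}(X)\cap V,\,V\bigr).$$

*Proof.* Put $n=\dim Y$ and $Z=\operatorname{Sing}X$, and let $\pi:B\to Y$ be the blow-up along $Z$. Locally on $B$, write
$$\pi^*F=e\,\hat F,\qquad \pi^*(dF)=e\,\omega,$$
where $\pi^*(dF)$ and $\omega$ are sections of the vector bundle $\pi^*\Omega_Y$. By the definition of $Z$, the sections $\hat F$ and $\omega$ have no common zero. The set $D=\{\hat F=0\}$ is a proper closed subset of the variety $B$, so $\dim D\le n-1$.

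For $b\in D$ and $y=\pi(b)$, the covector $\omega(b)$ is nonzero, so its kernel is a hyperplane in $T_yY$. This kernel does not depend on the local equations: changing $e$ rescales $\omega$, and replacing $F$ by $uF$ replaces $\omega$ by $u\omega+\hat F\,du$. Let $\Lambda_b\subset\mathbb P^r$ be the $(n-1)$-plane through $y$ with tangent space $\ker\omega(b)$. It varies algebraically with $b\in D$.

Containing $\Lambda_b$ imposes $n$ independent conditions on a hyperplane, and $\dim D<n$. By the dimension count, a general $H$ contains no $\Lambda_b$. Likewise, a general $H$ contains no embedded tangent space of $Y$, since each of these imposes $n+1$ conditions. Fix $H$ with both properties. It is transverse to $Y$, so $Y_H=H\cap Y$ is nonsingular of dimension $n-1$.

Let $\xi_1,\dots,\xi_{n-1}$ be a local frame of the tangent bundle of $Y_H$. The scheme $W=\operatorname{Sing}(H\cap X)$ has ideal $(F,dF(\xi_1),\dots,dF(\xi_{n-1}))$ in $Y_H$, so it contains $Z\cap H$. On $\pi^{-1}(Y_H)$ this ideal becomes
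$$e\cdot\bigl(\hat F,\omega(\xi_1),\dots,\omega(\xi_{n-1})\bigr).$$
Suppose the second factor vanishes at a point $b$. Then $b\in D$ and $\ker\omega(b)=T_{\pi(b)}Y_H$, so $\Lambda_b\subseteq H$, contrary to the choice of $H$. Hence $W$ and $Z$ have the same inverse image in $\pi^{-1}(Y_H)$.

By the universal property, the map $\operatorname{Bl}_{Z\cap V}V\to Y$ factors through $B$, and therefore through $\pi^{-1}(Y_H)$. So the inverse image of $W\cap V$ in $\operatorname{Bl}_{Z\cap V}V$ is the exceptional divisor. Lemma 2, applied to $Z\cap V\subseteq W\cap V\subseteq V$, finishes the proof. ∎
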